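\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}\usepackage{lmodern,microtype,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\tens}{\otimes}

\title{A short classification of graph quantum Riemannian geometries over $\F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Majid has shown that a connected graph carries a quantum Levi-Civita
connection over $\F_2$, for the calculus $\Omega_{\min}$, exactly when all
its degrees or all its codegrees are even, and has found all such
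connections. We give a short proof of the full classification. We show first
that the braiding must fix the relations of the calculus. It is then an
involution and metric compatibility becomes linear, saying only that a
function on closed walks of length four and a function on closed walks of
length three are invariant under rotation. The first gives the two braidings
and the second gives the moduli of connections for each of them.
\end{abstract}
\maketitle

\section{Introduction}

In quantum Riemannian geometry (QRG) \cite{BegMa}, a graph is a space whose
1-forms are spanned by its arrows \cite{Ma:gra}. The basic problem is to find
the quantum Levi-Civita connections (QLCs) for a given metric. This is
difficult in general because a connection involves a braiding $\sigma$, and
metric compatibility is quadratic in $\sigma$. Over $\F_2$, graphs with at
most three vertices and polygons were treated in \cite{Ma:boo}, and Majid
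recently solved the problem for all graphs with the calculus $\Omega_{\min}$.
Call a graph \emph{Eulerian} if each vertex has an even number of neighbours,
and \emph{co-Eulerian} if each pair of distinct vertices has an even number of
common neighbours. For a finite connected graph $G$ with at least two
vertices, his result \cite[Theorems~3.2 and~3.5]{Ma:F2} is as follows.
\begin{enumerate}
\item A QLC exists if and only if $G$ is Eulerian or co-Eulerian.
\item Only two braidings $\sigma_0,\sigma_1$ are possible. The first occurs
exactly when $G$ is Eulerian and the second exactly when $G$ is co-Eulerian.
Each then defines an inner $*$-preserving QLC $\nabla_q$.
\item The QLCs with braiding $\sigma_q$ are the $\nabla_q+\alpha$, where
$\alpha$ is given by a function on the arrows in triangles that is constant
around each directed triangle. The $*$-preserving ones correspond to functions
on the components of the anti-Gallai graph of $G$, isolated vertices omitted.
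\end{enumerate}

In the present note we give a simpler proof of all three statements
(Theorems~\ref{thm:sigma} and~\ref{thm:alpha}). The proof in \cite{Ma:F2}
expands the quadratic equation in coordinates. It introduces one auxiliary sum
over neighbours and another over common neighbours, shows by contradiction
that each vanishes, and then checks the converse. A third sum, treated
separately for $q=0$ and $q=1$, appears in the equation for $\alpha$. That
$\sigma^2=\id$ is deduced from the classification
\cite[Corollary~3.3]{Ma:F2}.

We proceed in the opposite order. The metric equation shows by inspection that
$\sigma$ is onto, and over $\F_2$ this forces $\sigma$ to fix the relations of
$\Omega_{\min}$ (Proposition~\ref{prop:linear}). One factor of $\sigma$ can
then be moved across the metric equation, and $\sigma$ drops out of the
equation for $\alpha$ altogether. What remains is
\[
 Q_{xyz}=Q_{yzw}\quad\text{on closed walks }xyzwx,\qquad
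 a_{xy}=a_{yz}\quad\text{on closed walks }xyzx,
\]
where $Q$ and $a$ are the coefficients of $\sigma$ and $\alpha$. No quadratic
equation is expanded and none of the three sums arises. Necessity and
sufficiency come from the same calculation, and both values of $q$ are handled
together.

Several ingredients have precedents. The parametrisation of torsion-free
connections is the one in \cite{Ma:F2}, where Proposition~3.1 already observes
that their braidings are involutive whenever they are invertible. Over $\C$,
Beggs and Majid \cite{BegMa:gra} use $*$-preservation to replace metric
compatibility by a hermitian condition that they solve directly; see also
\cite[Section~2]{Ma:tre}. Our linearisation is in the same spirit but assumes
nothing about $*$. Weights on squares whose inverse is obtained by rotating
the square are familiar from Ocneanu's biunitary connections \cite{Ocn}. None
of these results is assumed below. Our comparisons and numbering refer to the
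November 2026 text of \cite{Ma:F2}. That preprint has since been listed with a
title referring to characteristic $p$, and we have not seen a revised text.

Section~\ref{sec:pre} recalls the definitions and the standard form of the QLC
equations. The whole proof is in Section~\ref{sec:class}.

\medskip
\noindent{\bf AI declaration:} The argument and text were produced by an AI
system (Claude).

\noindent{\bf Data declaration:} No data or computer calculations are used.

\section{Preliminaries on graph QRGs over $\F_2$}\label{sec:pre}

This section is standard \cite{BegMa,Ma:gra,Ma:boo}. We work over $\F_2$, so
there are no signs.

\subsection{Walks and forms}
Let $G$ be a finite simple graph, each edge giving two arrows $x\to y$ and
$y\to x$, and let $A$ be the algebra of $\F_2$-valued functions on its
vertices. We write $\tens$ for $\tens_A$. The $r$-th tensor power of
$\Omega^1$ has a basis $\omega_{x_0\cdots x_r}$ labelled by the walks
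$x_0\to\cdots\to x_r$, in which vertices may repeat. The tensor product
concatenates walks, and is zero if they do not meet. A function acts from the
left by its value at $x_0$ and from the right by its value at $x_r$. Hence a
bimodule map is a linear map that preserves both endpoints. Put
\[
 \theta=\sum_{x\to y}\omega_{xy},\qquad
 g=\sum_{x\to y}\omega_{xyx},\qquad
 P_{xz}=\sum_{y:\,x\to y\to z}\omega_{xyz}.
\]
Here $g$ is the only metric over $\F_2$. The number $m_{xz}$ of terms in
$P_{xz}$ is the degree of $x$ if $x=z$, and the number of common neighbours of
$x,z$ otherwise. The calculus $\Omega_{\min}$ is specified in degree two by
letting $\wedge:\Omega^1\tens\Omega^1\to\Omega^2_{\min}$ be the quotient by
the span of all the $P_{xz}$. Its exterior derivative is
$\extd f=\theta f+f\theta$ on functions and
$\extd\omega=\theta\wedge\omega+\omega\wedge\theta$ on 1-forms. Reversal of
walks gives the linear maps $\omega_{xy}^*=\omega_{yx}$ and
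$\dagger\omega_{xyz}=\omega_{zyx}$.

\subsection{Connections and the QLC equations}
A bimodule connection is a linear map
$\nabla:\Omega^1\to\Omega^1\tens\Omega^1$ such that
\[
 \nabla(f\omega)=\extd f\tens\omega+f\nabla\omega,\qquad
 \nabla(\omega f)=(\nabla\omega)f+\sigma(\omega\tens\extd f)
\]
for some bimodule endomorphism $\sigma$ of $\Omega^1\tens\Omega^1$, its
\emph{braiding}. Write $\sigma_{12}=\sigma\tens\id$ and
$\sigma_{23}=\id\tens\sigma$. The connection is a QLC if it is torsion-free
and metric compatible, meaning respectively
\[
 \wedge\nabla=\extd,\qquad
 \bigl(\nabla\tens\id+\sigma_{12}(\id\tens\nabla)\bigr)g=0.
\]

For any $\sigma$, the map
$\omega\mapsto\theta\tens\omega+\sigma(\omega\tens\theta)$ obeys both Leibniz
rules, and two connections with the same braiding differ by a bimodule map.
Bimodule connections therefore correspond to pairs $(\sigma,\alpha)$ of
bimodule maps by
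\begin{equation}\label{eq:inner}
 \nabla\omega=\theta\tens\omega+\sigma(\omega\tens\theta)+\alpha(\omega),
\end{equation}
and those with $\alpha=0$ are called \emph{inner}. The torsion on
$\omega_{xy}$ is then
$\sum_{z:\,y\to z}\wedge(\id+\sigma)\omega_{xyz}+\wedge\alpha(\omega_{xy})$.
These terms end at different vertices, so $\nabla$ is torsion-free if and only
if
\begin{equation}\label{eq:tor}
 \wedge(\id+\sigma)=0,\qquad \wedge\alpha=0.
\end{equation}
When \eqref{eq:inner} is inserted in the metric condition, the two terms with
$\theta$ between the legs of $g$ cancel. The remaining terms involve closed
walks if they contain $\alpha$, and walks with adjacent endpoints if they do
not. So $\nabla$ is metric compatible if and only if
\begin{equation}\label{eq:met}
 \theta\tens g=\sigma_{12}\sigma_{23}(g\tens\theta),\qquad
 (\alpha\tens\id)g=\sigma_{12}(\id\tens\alpha)g.
\end{equation}
Finally, $\nabla$ is \emph{$*$-preserving} if
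\begin{equation}\label{eq:star}
 (\dagger\sigma)^2=\id,\qquad \sigma\dagger\alpha=\alpha\circ *,
\end{equation}
which is the condition $\nabla\circ *=\sigma\dagger\nabla$ written in terms of
$(\sigma,\alpha)$.

\section{Classification of QLCs}\label{sec:class}

\subsection{Linear form of the QLC equations}
By \eqref{eq:tor}, the torsion-free connections are exactly those of the form
\begin{equation}\label{eq:param}
 \sigma(\omega_{xyz})=\omega_{xyz}+(\delta_{x,z}+Q_{xyz})P_{xz},\qquad
 \alpha(\omega_{xy})=a_{xy}P_{xy}.
\end{equation}
Here $Q$ is an arbitrary $\F_2$-valued function on walks of length two, from
which we have split off a Kronecker delta for convenience. Likewise $a$ is an
arbitrary function on the arrows that lie in triangles, since $P_{xy}=0$ for
all other arrows. Both functions are determined by the connection. For
$q\in\F_2$, we write $\sigma_q$ for the map $\sigma$ with $Q$ constant and
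equal to $q$.

\begin{proposition}[Linearisation]\label{prop:linear}
A torsion-free connection $(\sigma,\alpha)$ is a QLC if and only if
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sigma(P_{xz})=P_{xz}$ for all vertices $x,z$;
\item $\sigma_{12}(\theta\tens g)=\sigma_{23}(g\tens\theta)$;
\item $(\alpha\tens\id)g=(\id\tens\alpha)g$.
\end{enumerate}
In this case $\sigma^2=\id$.
\end{proposition}

\begin{proof}
For a QLC, \eqref{eq:met} puts
$\theta\tens g=\sum_{x\to y\to z}\omega_{xyz}\tens\omega_{zy}$ in the image of
$\sigma_{12}$. This map preserves the first vertex and the last arrow of a
walk, and these data distinguish the terms of the sum. Hence every
$\omega_{xyz}$ is in the image of $\sigma$, so $\sigma$ is bijective. By
\eqref{eq:param}, $\sigma(P_{xz})$ is a multiple of $P_{xz}$. The only nonzero
scalar is $1$, so (a) holds.

Now take any torsion-free connection obeying (a). Since $\id+\sigma$ and
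$\alpha$ have values in the span of the $P_{xz}$, we have
$\sigma(\id+\sigma)=\id+\sigma$ and $\sigma\alpha=\alpha$. The first of these
says $\sigma^2=\id$. Applying the involution $\sigma_{12}$ to the two
equations \eqref{eq:met} shows that they are equivalent to (b) and (c).
\end{proof}

\subsection{The two braidings}

\begin{theorem}[Classification of braidings, {\cite[Theorem~3.2]{Ma:F2}}]
\label{thm:sigma}
Let $G$ be connected with at least two vertices. The braiding of any QLC is
one of the two distinct maps $\sigma_0,\sigma_1$. Moreover,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sigma_0$ occurs if and only if $G$ is Eulerian;
\item $\sigma_1$ occurs if and only if $G$ is co-Eulerian.
\end{enumerate}
Whenever $\sigma_q$ occurs, the inner connection $(\sigma_q,0)$ is a QLC.
\end{theorem}

\begin{proof}
Condition (c) does not involve $\sigma$ and holds for $\alpha=0$, so we need
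only solve (a) and (b). By \eqref{eq:param},
\begin{align*}
 \sigma_{12}(\theta\tens g)
 &=\sum_{y\to z\to w}\sigma(\omega_{yzw})\tens\omega_{wz}
  =\sum(\delta_{x,z}+\delta_{y,w}+Q_{yzw})\,\omega_{yxwz},\\
 \sigma_{23}(g\tens\theta)
 &=\sum_{x\to y\to z}\omega_{yx}\tens\sigma(\omega_{xyz})
  =\sum(\delta_{y,w}+\delta_{x,z}+Q_{xyz})\,\omega_{yxwz},
\end{align*}
where both sums on the right run over closed walks $xyzwx$. Thus (b) says
\begin{equation}\label{eq:square}
 Q_{xyz}=Q_{yzw}\qquad\text{for every closed walk }x\to y\to z\to w\to x.
\end{equation}
Constant functions obey this. Conversely, given any walk $x\to y\to z\to w$,
apply \eqref{eq:square} to the closed walks $xyzyx$, $yzyzy$ and $zyzwz$ to
get
\[
 Q_{xyz}=Q_{yzy}=Q_{zyz}=Q_{yzw}.
\]
So $Q$ is constant along every walk. As $G$ is connected, any two walks of
length two are parts of a single walk, and $Q$ is constant. The solutions of
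(b) are therefore $\sigma_0$ and $\sigma_1$, which differ because $G$ has an
edge.

Finally, $\sigma_q(P_{xz})=P_{xz}+(\delta_{x,z}+q)m_{xz}P_{xz}$. Hence (a)
says that $m_{xz}$ is even for all $x=z$ if $q=0$, and for all $x\ne z$ if
$q=1$.
\end{proof}

For example, on the path $0-1-2$ the map $\sigma_0$ kills
$P_{00}=\omega_{010}$ and $\sigma_1$ kills $P_{02}=\omega_{012}$, so there is
no QLC. On the square, both maps fix every $P_{xz}$ and both occur.

\subsection{Moduli of $\alpha$ and $*$-preservation}

\begin{definition}[\cite{Ma:F2}]
The graph $D(G)$ has a vertex for each arrow of $G$ lying in a triangle, with
$x\to y$ joined to $y\to z$ whenever $x,y,z$ form a triangle. The graph
$D_*(G)$ has a vertex for each edge of $G$ lying in a triangle, two being
joined if some triangle contains both. It is the anti-Gallai graph \cite{Le}
without its isolated vertices. Let $V(G)$ consist of the maps $\alpha$ in
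\eqref{eq:param} for which $a$ is constant on each component of $D(G)$. Let
$V_*(G)$ consist of those for which $a_{xy}=a_{yx}$ and the resulting function
on edges is constant on each component of $D_*(G)$.
\end{definition}

These vector spaces have bases indexed by the components of $D(G)$ and
$D_*(G)$ respectively.

\begin{theorem}[Classification of $\alpha$, {\cite[Theorem~3.5]{Ma:F2}}]
\label{thm:alpha}
Suppose that $\sigma_q$ occurs in Theorem~\ref{thm:sigma}. Then
$(\sigma_q,\alpha)$ is a QLC if and only if $\alpha\in V(G)$, and is a
$*$-preserving QLC if and only if $\alpha\in V_*(G)$. In particular,
$(\sigma_q,0)$ is $*$-preserving.
\end{theorem}

\begin{proof}
Only (c) remains. By \eqref{eq:param},
\[
 (\alpha\tens\id)g=\sum a_{yz}\,\omega_{yxzy},\qquad
 (\id\tens\alpha)g=\sum a_{xy}\,\omega_{yxzy},
\]
summed over closed walks $xyzx$. Thus (c) says $a_{xy}=a_{yz}$ on each such
walk, which is the definition of $V(G)$.

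Next, $\dagger P_{xz}=P_{zx}$, so $\dagger$ commutes with $\sigma_q$ and
$(\dagger\sigma_q)^2=\sigma_q^2=\id$. By (a),
$\sigma_q\dagger\alpha(\omega_{xy})=a_{xy}P_{yx}$, while
$\alpha(\omega_{xy}^*)=a_{yx}P_{yx}$. Hence \eqref{eq:star} holds exactly when
$a_{xy}=a_{yx}$ for all arrows in triangles. For such $a$, condition (c) says
that the three edges of each triangle have the same value, i.e.\
$\alpha\in V_*(G)$.
\end{proof}

This completes the proof of (1)--(3) of the Introduction, with
$\nabla_q=(\sigma_q,0)$.

\begin{remark}[The shape of $\sigma_q$]
Regard the coefficient $\delta_{x,z}+\delta_{y,w}+Q_{xyz}$ of $\omega_{xwz}$
in $\sigma(\omega_{xyz})$ as a weight on the possibly degenerate square
$xyzw$. Condition (b) asks that it be unchanged by a quarter turn. The two
deltas record the collapse of the two diagonals and are exchanged by the turn,
which is why they cancel in the proof. They are the two smoothings of a
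crossing in Kauffman's bracket \cite{Kau}. So $\sigma_0$ has the form of that
bracket, and $\sigma_1$ adds a constant weight on all squares.
\end{remark}

\begin{remark}[The role of $\F_2$]
The argument that $\sigma$ is bijective works over any field, but (a) fails
over every other field. On a single edge with the same $g$ we have
$\Omega^2_{\min}=0$, and $\sigma(\omega_{010})=t\,\omega_{010}$,
$\sigma(\omega_{101})=t^{-1}\omega_{101}$ is the braiding of a QLC for every
$t\ne0$. It fixes $P_{00}=\omega_{010}$ only when $t=1$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BegMa} E.~J. Beggs and S. Majid, \emph{Quantum Riemannian Geometry},
Grundlehren der mathematischen Wissenschaften 355, Springer, 2020.

\bibitem{BegMa:gra} E.~J. Beggs and S. Majid, Quantum geodesic flows on
graphs, Lett. Math. Phys. 114 (2024).

\bibitem{Kau} L.~H. Kauffman, State models and the Jones polynomial, Topology
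26 (1987) 395--407.

\bibitem{Le} V.~B. Le, Gallai graphs and anti-Gallai graphs, Discrete Math.
159 (1996) 179--189.

\bibitem{Ma:gra} S. Majid, Noncommutative Riemannian geometry on graphs,
J. Geom. Phys. 69 (2013) 74--93.

\bibitem{Ma:boo} S. Majid, Quantum geometry of Boolean algebras and de Morgan
duality, arXiv:1911.12127.

\bibitem{Ma:tre} S. Majid, Riemannian geometry and quantum gravity on trees,
arXiv:2611.23103.

\bibitem{Ma:F2} S. Majid, Quantum Riemannian geometries on graphs over $\F_2$,
arXiv:2611.39915, November 2026. Listed in December 2026 as \emph{Quantum
Riemannian geometries on graphs in characteristic $p$}.

\bibitem{Ocn} A. Ocneanu, Quantized groups, string algebras and Galois theory
for algebras, in \emph{Operator Algebras and Applications}, Vol.~2, London
Math. Soc. Lecture Note Ser. 136, Cambridge University Press, 1988, 119--172.

\end{thebibliography}

\end{document}
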